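\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Noetherianity of analytic difference equations]{Topological Noetherianity of analytic difference equations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Ritt-Raudenbush basis theorem, every system of polynomial difference equations is equivalent to a finite subsystem. We prove the same for non-archimedean analytic difference equations, of unbounded or even infinite order, in every characteristic. Moreover, a single finite subsystem determines the approximate solutions to every precision, in all complete extensions of the ground field. This covers the Witt vectors with their Frobenius, and functional equations for formal power series. For Buium's arithmetic differential equations we obtain a basis theorem when the number of Fermat quotients is bounded, and a counterexample when it is not.
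\end{abstract}

\maketitle

\section{Introduction and main theorem}

\subsection{Summary}
Hilbert's basis theorem has two classical extensions that concern us here. The first says that Tate algebras are Noetherian \cite{tate}. The second, due to Ritt and Raudenbush, says that any system of polynomial equations in finitely many unknowns $x_1,\ldots,x_n$ and their images under the powers of a field automorphism $\sigma$ is equivalent to a finite subsystem \cite{rr,cohn}.

Equations that are analytic and also involve $\sigma$ occur in Buium's arithmetic differential geometry \cite{buium}, and their model theory was developed by Scanlon and Rideau \cite{scanlon,rideau}. Do they satisfy a basis theorem? Neither classical proof applies. Weierstrass division removes one variable at a time, whereas one unknown $x$ contributes infinitely many variables $\sigma^k x$. Ritt's reduction needs equations that are polynomial in a highest variable, and a series such as $\sum_{k \geq 0} p^k\sigma^k x$ does not even have a highest variable. To our knowledge the question has been open even when each equation has finite order. We answer it affirmatively.

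A {\em valued difference field} is a field $L$ with a non-archimedean absolute value $L \to \RR_{\geq 0}$ and an automorphism $\sigma$ such that $|\sigma a|=|a|$ for all $a$. We write $L^\circ$ for its valuation ring and $\widetilde{L}$ for its residue field.

Throughout, $K$ is a complete valued difference field whose absolute value is discrete or trivial, $\pi$ generates the maximal ideal of $K^\circ$, and $k:=\widetilde{K}$. We assume that we are in one of the following cases.
\begin{itemize}
\item[(E)] $K^\circ$ contains a field $C=\sigma C$ that maps onto $k$. The characteristic is arbitrary.
\item[(M)] $K$ has characteristic $0$ and $k$ is perfect of characteristic $p>0$. We then write $C \subseteq K^\circ$ for the ring $W(k)$ of Witt vectors.
\end{itemize}
The {\em difference Tate algebra} $T_n$ is the $\pi$-adic completion of the polynomial ring
\[ K^\circ[\sigma^j x_l \mid j \in \ZZ,\ 1 \leq l \leq n]. \]
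Its elements can be evaluated at the points of $(L^\circ)^n$, for any complete valued difference field $L$ extending $K$. Our main result is the following.

\begin{thm} \label{thm:Main}
Every non-empty set $\cF \subseteq T_n$ has a finite subset $\cF_0$ such that
\[ \sup_{f \in \cF} |f(a)| = \max_{f \in \cF_0} |f(a)| \]
for all complete valued difference fields $L \supseteq K$ and all $a \in (L^\circ)^n$.
\end{thm}

In particular, $\cF$ and $\cF_0$ have the same zeros. So the topology on $(L^\circ)^n$ whose closed sets are the zero sets of subsets of $T_n$ is Noetherian.

When $K$ is trivially valued, $T_n$ is the ring of difference polynomials. The Ritt-Raudenbush theorem is the case where $L$ is trivially valued as well. Allowing all $L$ strengthens it: finitely many polynomials determine the order of vanishing of the entire system.

\begin{re}
The theorem does not follow from finite generation of ideals: the ideal generated by all $\sigma^i(x)\sigma^j(x)$ is not generated by finitely many $\sigma$-orbits. The inequality needs discreteness of $K$, as constants with strictly increasing absolute values show. It also needs that $\sigma$ is an isometry: if $|\sigma a|=|a|^2$ for all $a$, then it fails for $\{\sigma^{-j}x \mid j \geq 0\}$. Our proof treats a single automorphism, and it gives no bound on $\cF_0$.
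\end{re}

\subsection{Structure of the paper}
In Section~\ref{sec:Prelim} we construct valued difference fields in which equations in one unknown can be solved. A counterexample to Theorem~\ref{thm:Main} would give a sequence of points in such fields. In Section~\ref{sec:Bounded} we introduce collections of {\em bounded} sets of sequences, in which every set is divisible by one of its elements.

In Section~\ref{sec:Proof} we show that, for a maximal such collection, every sequence is bounded. If $u$ is not, then we expand series on smaller and smaller discs around $u$. A series whose limiting degree $e$ is positive and minimal lets us bring the exponents of all but finitely many variables below $e$. A derivative argument shows that those variables then disappear from all leading terms, and Dickson's lemma takes care of the others. The degree $e$ may well exceed $1$ in positive residue characteristic. The argument never has to reduce it, which is why it works in all characteristics.

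\subsection{A class of applications}
First, one finite system works modulo all powers of $p$ at once.

\begin{cor}
Let $k$ be a perfect field of characteristic $p>0$, let $K^\circ=W(k)$, and let $\sigma$ be the Frobenius. Every $\cF \subseteq T_n$ has a finite subset that has the same solutions as $\cF$ in $W(k')/p^m$, for all $m \geq 1$ and all perfect fields $k' \supseteq k$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:Main} with $L^\circ=W(k')$.
\end{proof}

The next corollary includes the non-linear $q$-difference equations, where $\psi=qt$.

\begin{cor}
Let $k$ be any field and let $\psi \in tk[[t]]$ satisfy $\psi'(0) \neq 0$. Consider any system of equations
\[ f\bigl(t,x(t),x(\psi(t)),\ldots,x(\psi^{\circ m}(t))\bigr)=0 \]
for $x \in (tk[[t]])^n$, where $f$ is a formal power series over $k$ and $m$ may depend on the equation. This system is equivalent to a finite subsystem.
\end{cor}

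\begin{proof}
Let $\sigma$ be the substitution $t \mapsto \psi$ on $K=k((t))$. After we write $x=tx'$, each left-hand side becomes an element of $T_n$ in the unknowns $x'$.
\end{proof}

Equations of unbounded order also arise from iteration.

\begin{cor}
Let $\Phi \in (T_n)^n$ and $f \in T_n$. There exists an $N$ such that, for all $L$ and $a$ as in Theorem~\ref{thm:Main}, the supremum of $|f|$ on the forward orbit of $a$ under $\Phi$ is attained at one of $a,\Phi(a),\ldots,\Phi^N(a)$.
\end{cor}

\begin{proof}
All compositions $f \circ \Phi^j$ lie in $T_n$.
\end{proof}

Finally, let $R=W(\overline{\mathbb{F}}_p)$ with Frobenius $\sigma$, and let $\delta a:=(\sigma a-a^p)/p$. Buium's {\em $\delta$-functions of order $\leq r$} on $R^n$ are the restricted power series in $x,\delta x,\ldots,\delta^r x$. They lie in the ring
\[ \mathcal{D}_r:=\{a \mapsto f(a,\delta a,\ldots,\delta^r a) \mid f \in T_{n(r+1)}\}, \]
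which is closed under $\sigma^{\pm 1}$ and so contains $\delta$-functions of arbitrarily high order. Theorem~\ref{thm:Main} gives the following at once.

\begin{cor}
Every system of equations from $\mathcal{D}_r$ is equivalent to a finite subsystem.
\end{cor}

\begin{ex}
The bound $r$ cannot be dropped. In the $p$-adically complete ring $\ZZ_p\la z,w\ra/(z-z^p-pw)$, the element $z^{p-1}$ is idempotent modulo $p$. Let $\eta \in \ZZ_p\la z,w \ra$ represent its idempotent lift. For $a \in \ZZ_p$, the value $\eta(a,\delta a)$ is $0$ if $p \mid a$ and $1$ otherwise. Moreover, $\delta$ lowers the valuation of each nonzero element of $p\ZZ_p$ by one. Hence the equations
\[ x^p+p\,\delta x=x, \qquad \eta(\delta^j x,\delta^{j+1}x)=0 \quad (0 \leq j<m) \]
define $p^m\ZZ_p \subseteq R$, and these sets form an infinite descending chain. That locally analytic functions on $\ZZ_p$ can be expressed through $\delta$ is due to Buium-Ralph-Simanca \cite{brs}.
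\end{ex}

\subsection{Further relations to the literature}
For difference polynomials, the boundary of the ascending chain condition has been studied following a question of Hrushovski \cite{hrushovski}. Levin showed that the condition fails for mixed ideals \cite{levin}, and Li-Wang recently proved it for radical well-mixed ideals \cite{li-wang}. Theorem~\ref{thm:Main} goes in another direction, since it concerns power series and orders of vanishing. We use the classical Ritt-Raudenbush theorem once, for residue fields.

On the analytic side, the closest work is Rideau's elimination of field quantifiers in characteristic zero \cite{rideau}, which corrects and extends \cite{scanlon} and builds on the polynomial case \cite{bms,azgin-vdd}. It deals with one formula at a time, hence with finitely many equations of finite order. Rideau also points out the difficulty with Weierstrass preparation mentioned above.

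Several of our tools are adapted from elsewhere. The study of series on shrinking discs follows Kaplansky's treatment of immediate extensions \cite{kaplansky}. The lemmas in Section~\ref{sec:Prelim} are variants of the Hensel lemmas and residue field lifts in \cite{bms,azgin-vdd}. Lemma~\ref{lm:Normalise} is a uniform version of the strong Noetherian property of Cluckers-Lipshitz \cite{cluckers-lipshitz}. The alternation of division and rescaling in \S\ref{ssec:FG} is modelled on Hironaka's flattening \cite{hironaka}. Using an equation of minimal degree and its derivatives to control powers of infinitely many variables is a technique from the Noetherianity of polynomial functors \cite{draisma,bdd}.

\section{Preliminaries} \label{sec:Prelim}

\subsection{Notation and the classical basis theorem}
We write $X=(X_j)_{j \in \ZZ}$ for the variables belonging to one unknown. For a polynomial or series $g$ in $X$, the value $g(a)$ is obtained by substituting $\sigma^j a$ for $X_j$. Similarly, $g(a+cX)$ is obtained by substituting $\sigma^j a+\sigma^j(c)X_j$. The {\em shift} $\sigma g$ is obtained by applying $\sigma$ to the coefficients and replacing $X_j$ by $X_{j+1}$, so that $(\sigma g)(a)=\sigma(g(a))$. An element $c$ is {\em fixed} if $\sigma c=c$, and a set $S$ is {\em $\sigma$-stable} if $\sigma S=S$.

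\begin{thm}[{Ritt-Raudenbush \cite{rr}, \cite[Chapter 3]{cohn}}] \label{thm:RR}
Any set of difference polynomials in finitely many unknowns over a difference field $k$ has a finite subset with the same zeros in every difference field extension of $k$.
\end{thm}

Negative powers of $\sigma$ are harmless here, as they can be removed by shifting.

\subsection{Large fields}

\begin{de}
A valued difference field $L$ is {\em large} if
\begin{enumerate}
\item it is algebraically closed and spherically complete, with $|L^\times|=\RR_{>0}$;
\item every non-constant polynomial in $\widetilde{L}[X]$ has a zero in $\widetilde{L}$; and
\item every positive real number is the absolute value of a fixed element.
\end{enumerate}
\end{de}

\begin{lm} \label{lm:Large}
Every valued difference field $L$ has a large extension.
\end{lm}

\begin{proof}
All extensions of an absolute value to an algebraic closure are conjugate. Hence if an algebraically closed valued field is algebraic over each of two subfields, then any isometric isomorphism between these subfields extends to an isometric automorphism. In particular, we may always pass to the algebraic closure. We may also adjoin a fixed transcendental element, with the Gauss norm of any prescribed radius.

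Now let $L$ be algebraically closed and let $\overline{F} \in \widetilde{L}[X]$ be non-constant. We construct an extension whose residue field contains a zero of $\overline{F}$. After passing to a factor and shifting, $\overline{F} \in \widetilde{L}[X_0,\ldots,X_m]$ is irreducible and involves both $X_0$ and $X_m$. If $m=0$, there is a zero already. Otherwise, lift $\overline{F}$ to a polynomial $F$ over $L^\circ$ with the same monomials. Let $L'$ be an algebraic closure of $L(z_0,\ldots,z_{m-1})$, with an extension of the Gauss norm, and let $z_m \in L'$ satisfy $F(z_0,\ldots,z_m)=0$.

Then $|z_m| \leq 1$, and the ideal of relations among the residues of $z_0,\ldots,z_m$ is $(\overline{F})$. Since $\overline{F}$ involves $X_0$, the residues of $z_1,\ldots,z_m$ are algebraically independent. Therefore $z_j \mapsto z_{j+1}$ extends $\sigma$ to an isometry $L(z_0,\ldots,z_{m-1}) \to L(z_1,\ldots,z_m)$, and then to $L'$. The residue of $z_0$ is the required zero.

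Iterating these steps transfinitely gives an algebraically closed field with properties (2) and (3). By \cite{kaplansky}, a maximal immediate extension of an algebraically closed valued field is spherically complete, algebraically closed, and unique up to isometric isomorphism. By uniqueness, $\sigma$ extends to it.
\end{proof}

\subsection{Zeros of series in one unknown}
Let $L$ satisfy (1) and (2), and let $g \neq 0$ be a power series in $X$ whose coefficients lie in $L$ and tend to zero. Call a closed disc in $L^\circ$, with centre $a$ and radius $|c|>0$, {\em active} if the largest absolute value of a coefficient of $g(a+cX)$ is attained at a non-constant monomial. This means that $g(a+cX)$, scaled to have norm $1$, has non-constant reduction. So it does not depend on the choice of $a$ and $c$.

\begin{lm} \label{lm:Zero}
Suppose that $L^\circ$ is active, and let $a \in L^\circ$. Then $g$ has a zero that lies in every active disc containing $a$.
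\end{lm}

\begin{proof}
For $b \in L^\circ$ write $g(b+X)=\sum_\alpha c_\alpha X^\alpha$, and let $r(b)$ be the least $r \in [0,1]$ with
\[ |g(b)| \leq \max_{\alpha \neq 0} |c_\alpha| r^{|\alpha|}. \]
Let $B_b$ be the closed disc with centre $b$ and radius $r(b)$. It equals $\{b\}$ if $g(b)=0$, and otherwise it is the smallest active disc containing $b$. Hence $b' \in B_b$ implies $B_{b'} \subseteq B_b$. By spherical completeness and Zorn's lemma, there is a minimal disc $B_b$ inside $B_a$.

Suppose that $r(b)=|c|>0$. By (2), the normalised reduction of $g(b+cX)$ has a zero. Lifting it gives a point $b' \in B_b$ at which the displayed inequality is strict for $r=r(b)$. Then $r(b')<r(b)$, a contradiction. So $g(b)=0$.
\end{proof}

\subsection{Lifting the residue field}

\begin{lm} \label{lm:Lift}
Let $L \supseteq K$ be large. Then $C$ lies in a $\sigma$-stable subring of $L^\circ$ that maps onto $\widetilde{L}$ and is a copy of $\widetilde{L}$ in case (E) and of $W(\widetilde{L})$ in case (M).
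\end{lm}

\begin{proof}
In case (E), let $C'$ be a maximal $\sigma$-stable subfield of $L^\circ$ containing $C$. It is algebraically closed. Suppose that $\overline{a} \in \widetilde{L}$ is not in its image. If the $\sigma^j \overline{a}$ are algebraically independent over $C'$, then the shifts of any lift generate a larger $\sigma$-stable subfield of $L^\circ$, which is impossible.

So there is a nonzero $F \in C'[X_0,\ldots,X_m]$ vanishing at $\overline{a}$, and we choose $m \geq 1$ minimal. Some disc of radius $<1$ around a lift of $\overline{a}$ is active for $F$. By Lemma~\ref{lm:Zero}, $F$ has a zero $a$ with residue $\overline{a}$. The absolute value is trivial on $C'(a,\ldots,\sigma^{m-1}a)$. Any $m$ consecutive shifts of $a$ are algebraically independent over $C'$ and any $m+1$ are dependent, so all shifts of $a$ are algebraic over this field. Again they generate a larger $\sigma$-stable subfield of $L^\circ$, a contradiction.

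In case (M) we use the tilt $L^\flat$; see \cite[Section 3]{scholze}. It is a complete algebraically closed field of characteristic $p$ with the same value group and residue field as $L$, and $L^{\flat\circ}/p^\flat \cong L^\circ/p$. It contains $k$, and it comes with Fontaine's homomorphism $\theta\colon W(L^{\flat\circ}) \to L^\circ$. All of this is compatible with $\sigma$.

The field $L^\flat$ is spherically complete. Indeed, if the radii in a chain of discs do not tend to zero, then after an affine substitution a tail of the chain lies in $L^{\flat\circ}$ and has radii $>|p|$, so it corresponds to a chain in $L^\circ$. The argument for case (E) used only (1) and (2), so it lifts $\widetilde{L}$ into $L^{\flat\circ}$, equivariantly and over $k$. Now apply $W$ and compose with $\theta$.
\end{proof}

\section{Bounded sets of sequences} \label{sec:Bounded}

\subsection{Sequences}
Fix large extensions $L_i$ of $K$ for $i \in \NN$, with lifts as in Lemma~\ref{lm:Lift}, and fix a non-principal ultrafilter $\cU$ on $\NN$. Set
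\[ \cO:=\prod_i L_i^\circ. \]
For $a \in \cO$, the {\em value} $|a|$ is the class of $(|a_i|)_i$ in the ultrapower of $\RR_{\geq 0}$. Values are totally ordered. Infinite sums in $\cO$ are taken coordinatewise. For $a \in \prod_i \widetilde{L_i}$ we write $[a] \in \cO$ for its lift, which in case (M) is the Teichm\"uller lift.

For $S,S' \subseteq \cO$ we write $S \preceq S'$ if there is {\em one} set $U \in \cU$ such that every element of $S$ agrees on $U$ with an element of $S'$. The uniformity of $U$ is essential. To {\em shrink} means to replace the index set by a member of $\cU$ and to restrict all sequences to it. Each argument below shrinks only finitely often, sometimes tacitly. For instance, if $|a| \leq |c| \neq 0$, then after shrinking we have $a/c \in \cO$.

In each $L_i$ choose two fixed elements whose absolute values are multiplicatively independent; in case (M), let the first be $p$. They generate a group $M_i$ on which the absolute value is injective, with dense image in $\RR_{>0}$. A {\em scale} is a sequence $\rho$ with $\rho_i \in M_i$ and $|\rho_i|<1$ for all $i$. Scales are fixed, and whenever $|a|<1$ there is a scale $\rho$ with $|a|<|\rho|$.

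For $S \subseteq \cO$ and a scale $\rho$, let $S_\rho$ be the set of all sums $\sum_{j \geq 0} \rho^j a_j$ with the $a_j$ in the subring generated by the shifts of $S$. This is a $\sigma$-stable ring that contains $\rho$ and is closed under such sums.

\begin{de}
A {\em boundedness structure} is a collection $\fB$ of subsets of $\cO$, called {\em bounded}, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item The set $C$, all $\{[a]\}$, and all $\{\rho\}$ for scales $\rho$ are bounded. Finite unions of bounded sets are bounded. If $S \preceq S'$ and $S'$ is bounded, then so is $S$.
\item If $S$ is bounded and $\rho$ is a scale, then $S_\rho$ is bounded.
\item If $S \neq \emptyset$ is bounded, then $S \preceq sS'$ for some $s \in S$ and some bounded $S'$.
\end{enumerate}
An element $a \in \cO$ is {\em bounded} if $\{a\}$ is.
\end{de}

By (B3), a non-empty bounded set $S$ has an element of largest value. If that value is $0$, then $S \preceq \{0\}$.

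\subsection{A first boundedness structure}

\begin{prop} \label{prop:Base}
A boundedness structure exists.
\end{prop}

\begin{proof}
Consider pairs $(k_0,\Gamma)$ of the following kind. The ring $k_0 \subseteq \prod_i \widetilde{L_i}$ is the $k$-algebra generated by the shifts of finitely many elements or, in case (M), the perfect closure of such an algebra. The monoid $\Gamma \subseteq \cO$ is generated by finitely many scales, including $p$ in case (M). Let $R(k_0,\Gamma)$ be the set of sums
\[ \sum_{\gamma \in \Gamma} c_\gamma \gamma, \]
with $c_\gamma$ in $[k_0]$ in case (E) and in $W(k_0)$ in case (M). For each $i$ and $\epsilon>0$, only finitely many words in the generators of $\Gamma$ have $i$-th absolute value $\geq \epsilon$. So these sums converge and form a $\sigma$-stable ring. Declare $S$ bounded if $S \preceq R(k_0,\Gamma)$ for some pair. Then (B1) and (B2) follow by enlarging $k_0$ and $\Gamma$.

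For (B3), let $S \subseteq R(k_0,\Gamma)$. Apply Theorem~\ref{thm:RR} to the difference polynomials that vanish at the generators of $k_0$ for $\cU$-almost all $i$. It shows that, after shrinking, every element of $k_0$ that vanishes almost everywhere is zero. The elements of value $1$ in the group generated by $\Gamma$ form a finitely generated subgroup, so after shrinking, distinct elements of $\Gamma$ have distinct values.

Write each element of $S$ as $\sum_\gamma [a_\gamma]\gamma$ with $a_\gamma \in k_0$. In case (M) this is done by carrying: run through $\Gamma$ by decreasing absolute value at one index, write $c_\gamma=[a_\gamma]+pc'$, and add $c'$ to $c_{p\gamma}$. Let $\Sigma \subseteq \Gamma$ be the union of the supports of these expansions. If it is empty, then $S=\{0\}$. Otherwise, Dickson's lemma gives distinct $\gamma_1,\ldots,\gamma_l \in \Sigma$ with $\Sigma \subseteq \bigcup_j \gamma_j\Gamma$. Let $\gamma_1$ have the largest value, and let $s \in S$ have a coefficient $[a] \neq 0$ at $\gamma_1$.

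After shrinking, $a$ is invertible and the $\gamma_j/\gamma_1$ with $j>1$ are scales. Adjoin these to $\Gamma$ and add $1/a$ to the generators of $k_0$, and call the resulting ring $R'$. Then $S \subseteq \gamma_1R'$. The element $s/\gamma_1$ has constant term $[a]$, so it is a unit of $R'$ by the geometric series. Hence $S \subseteq sR'$.
\end{proof}

\subsection{Charts and series}
For the rest of this section, $\fB$ is any boundedness structure.

\begin{lm} \label{lm:Quotient}
Let $S$ and $c$ be bounded, with $|s| \leq |c| \neq 0$ for all $s \in S$. Then $S \preceq cS'$ for some bounded $S'$. In particular, a bounded element of value $1$ has a bounded inverse.
\end{lm}

\begin{proof}
We start with the last statement. A bounded element of value $1$ can be written as $[a](1-z)$, with $a$ invertible, $z$ bounded and $|z|<1$. Choose a scale $\rho$ with $|z|<|\rho|$. By (B3) for $\{z,\rho\}$, the element $z/\rho$ is bounded, and $(1-z)^{-1} \in \{z/\rho\}_\rho$.

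In general, (B3) gives $S \cup \{c\} \preceq sS''$ with $|s|=|c|$ and $S''$ bounded. Then $c/s$ is bounded of value $1$, so $s/c$ is bounded.
\end{proof}

A {\em chart} is a pair $(A,\rho)$, where $\rho$ is a scale and $A=A_\rho$ is bounded. A chart $(B,\rho')$ {\em enlarges} $(A,\rho)$ if $A \subseteq B$ and $\rho \in \rho'B$. After shrinking, any two charts have a common enlargement, and this can be chosen to contain any given bounded set.

For a countable set $Z$ of variables, let $A\la Z\ra$ be the ring of formal series with coefficients in $A$ such that, for each $j$, all but finitely many coefficients lie in $\rho^jA$. Equivalently, these are the series $\sum_j \rho^jP_j$ with $P_j \in A[Z]$. They can be evaluated at arbitrary elements of $\cO$.

For $g \in A\la Z\ra$, let $\|g\|$ be the largest value of a coefficient of $g$. For a non-empty set $\cF \subseteq A\la Z \ra$, let $\|\cF\|$ be the largest $\|g\|$ with $g \in \cF$. Both maxima exist by (B3). If $\|g\| \neq 0$, then a monomial is {\em dominant} in $g$ if its coefficient has value $\|g\|$.

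\begin{lm} \label{lm:Normalise}
Let $c$ be bounded with $|c| \neq 0$. After shrinking, there is an enlargement $B$ of $A$ such that $g/c \in B\la Z\ra$ for all $g \in A\la Z\ra$ with $\|g\| \leq |c|$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:Quotient}, we can choose $B$ such that $I:=\{a \in A \mid |a| \leq |c|\}$ lies in $cB$. Let $\|g\| \leq |c|$, so that all coefficients of $g/c$ lie in $B$. Write the coefficient in $g$ of a monomial $\mu$ as $\rho^{j(\mu)}a_\mu$, with $a_\mu \in A$ and $j(\mu) \to \infty$. By (B3), some $a_{\mu_0}$ has the largest value among the $a_\mu$. If $j(\mu) \geq j(\mu_0)+l$, then
\[ |\rho^{j(\mu)-l}a_\mu| \leq |\rho^{j(\mu_0)}a_{\mu_0}| \leq |c|. \]
So the coefficient of $\mu$ in $g$ lies in $\rho^lI \subseteq c\rho^lB$, as required.
\end{proof}

Taking $c$ with $|c|=\|g\|$, we see that $g$ has finitely many dominant monomials. The {\em reduction} $\overline{g}$ is the reduction of $g/c$. It is a polynomial over the ultraproduct of the $\widetilde{L_i}$, defined up to a scalar. Since $g/c$ is a polynomial modulo a scale, translating the variables by elements of a chart preserves $\|g\|$ and translates $\overline{g}$.

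\subsection{Division}
Fix a monomial order on the monomials in $Z$ that is a well-order. The {\em leading monomial} of $g$ is its largest dominant monomial. Call $g$ {\em prepared} over $(B,\rho)$ if
\[ g \in P+\rho B\la Z\ra, \]
where $P \in B[Z]$ is nonzero and all its nonzero coefficients are units of $B$. This property persists under enlargement.

If $\|g\|=|c| \neq 0$ with $c$ bounded, then $g/c$ is prepared over a suitable enlargement. Indeed, let $P$ be the sum of the dominant terms of $g/c$. Invert its coefficients by Lemma~\ref{lm:Quotient}, and apply Lemma~\ref{lm:Normalise} to $g/c-P$ and a scale whose value exceeds $\|g/c-P\|$.

\begin{lm} \label{lm:Division}
Let $(g_\nu)_\nu$ be a family of prepared series over $(B,\rho)$, with leading monomials $\mu_\nu$. Every $h \in B\la Z\ra$ can be written as a $\rho$-adically convergent sum
\[ h=\sum_\nu q_\nu g_\nu+h' \]
with $q_\nu,h' \in B\la Z\ra$, where no monomial of $h'$ is divisible by any $\mu_\nu$.
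\end{lm}

\begin{proof}
Modulo $\rho B\la Z\ra$, the series $h$ and $g_\nu$ are polynomials. Polynomial division terminates because the order is a well-order, and it gives an expression as above up to an error $\rho h_1$. Repeat with $h_1$, and sum the results.
\end{proof}

\section{Proof of the main theorem} \label{sec:Proof}

\subsection{A stronger statement}

\begin{thm} \label{thm:Bounded}
There exists a boundedness structure for which every element of $\cO$ is bounded.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Main} from Theorem~\ref{thm:Bounded}]
Suppose that Theorem~\ref{thm:Main} fails for $\cF$. Then we can successively choose $f_i \in \cF$, fields $L_i$ and points $a_i \in (L_i^\circ)^n$ such that
\[ |f_i(a_i)|>|f_j(a_i)| \quad \text{for all } j<i. \]
By Lemma~\ref{lm:Large}, we may take the $L_i$ large. Let $a \in \cO^n$ be the resulting tuple of sequences, and choose a scale $\rho$ with $|\pi|<|\rho_i|$ for all $i$. The set $S$ consisting of $C$, $\pi/\rho$ and the $n$ entries of $a$ is bounded.

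Each $f \in T_n$ has the form $\sum_j \pi^jP_j$, where the $P_j$ are difference polynomials over $C$. Hence $f(a) \in S_\rho$, and $\{f_l(a) \mid l \in \NN\}$ is bounded. By (B3), there are $j$ and $U \in \cU$ such that $|f_l(a_i)| \leq |f_j(a_i)|$ for all $l$ and all $i \in U$. Taking $i \in U$ with $i>j$ and $l=i$ gives a contradiction.
\end{proof}

The union of a chain of boundedness structures is a boundedness structure. So by Proposition~\ref{prop:Base} and Zorn's lemma, there is a maximal one. Theorem~\ref{thm:Bounded} follows by applying both parts of the next proposition to it.

\begin{prop} \label{prop:Enlarge}
Let $\fB$ be a boundedness structure.
\begin{enumerate}
\item $\fB$ is contained in a boundedness structure for which all fixed elements of $\cO$ are bounded.
\item If all fixed elements are bounded for $\fB$, but some $u \in \cO$ is not, then $\fB$ is not maximal.
\end{enumerate}
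\end{prop}

In \S\ref{ssec:Discs}--\S\ref{ssec:Exact} we work in the situation of (2). In \S\ref{ssec:FG} and \S\ref{ssec:Enlarge} we treat the two parts together.

\subsection{Discs and stable series} \label{ssec:Discs}
Since $u$ is not bounded, $|u-q| \neq 0$ for all bounded $q$. Choose a fixed $r$ with $|r|=|u-q|$, and let $a$ be the residue of $(u-q)/r$. Then $q':=q+r[a]$ is bounded and closer to $u$. So
\begin{equation} \label{eq:Closer}
\text{for each bounded $q$ there is a bounded $q'$ with $|u-q'|<|u-q|$.}
\end{equation}

From now on, a {\em disc} is a pair $D=(q,r)$, where $q$ is bounded, $r$ is fixed, and $|u-q| \leq |r|$. We set $u_D:=(u-q)/r$. We write $D' \leq D$ if $D'=(q',r')$ with $|r'| \leq |r|$. In that case
\[ u_D=b+su_{D'}, \qquad b:=(q'-q)/r, \quad s:=r'/r, \]
where $b$ is bounded by Lemma~\ref{lm:Quotient} and $s$ is fixed.

Let $Y$ be a finite tuple of additional variables; these do not come with shifts. A {\em series on $D$} is an element $g$ of $A\la X,Y\ra$ for some chart $A$. Its {\em restriction} to $D' \leq D$ is the series
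\[ g_{D'}:=g(b+sX,Y), \]
over an enlargement of $A$ that contains $b$ and $s$. Restriction is transitive, and we have $g_{D'}(u_{D'},y)=g(u_D,y)$ for every tuple $y$ in $\cO$. Each monomial of $g_{D'}$ divides a monomial of $g$. Furthermore,
\begin{equation} \label{eq:Cauchy}
\text{the coefficients of $X$-degree $j$ in $g_{D'}$ have value $\leq \|g\|\,|s|^j$.}
\end{equation}

The {\em top form} of $g$ is the part of $\overline{g}$ of highest degree in $X$. Translation of $X$ does not change it. So if that degree is $d$, then equality holds in \eqref{eq:Cauchy} with $j=d$ precisely for the monomials of the top form. In particular, $\|g_{D'}\| \geq \|g\|\,|s|^d$.

\begin{de}
A series $g$ on $D$ with $\|g\| \neq 0$ is {\em stable of degree $d$} if $\overline{g}$ has degree $d$ in $X$ and $\|g_{D'}\|=\|g\|\,|s|^d$ for all $D' \leq D$.
\end{de}

The restrictions of a stable series are stable, with the same top form.

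\begin{lm} \label{lm:Stable}
Let $\cF \subseteq A\la X,Y\ra$ be a set of series on $D$ with $\|\cF\| \neq 0$. There exist $D' \leq D$ and $g \in \cF$ such that $g_{D'}$ is stable and $\|g_{D'}\|=\|\cF_{D'}\|$.
\end{lm}

\begin{proof}
Among all $D' \leq D$ and $g \in \cF$ with $\|g_{D'}\|=\|\cF_{D'}\|$, choose a pair for which the $X$-degree $d$ of $\overline{g_{D'}}$ is minimal. Let $D'' \leq D'$, with ratio of radii $s$. By minimality, $\|\cF_{D''}\|$ is attained by a coefficient of $X$-degree $\geq d$. So \eqref{eq:Cauchy} gives
\[ \|g_{D''}\| \leq \|\cF_{D''}\| \leq \|\cF_{D'}\|\,|s|^d=\|g_{D'}\|\,|s|^d. \]
The opposite inequality was noted above.
\end{proof}

\subsection{A derivative}
Let $e$ be the smallest positive degree of a stable series in $X$ alone, on any disc. If there is no such series, set $e:=\infty$.

\begin{lm} \label{lm:Derivative}
In the top form of a stable series, every nonzero exponent of a variable $X_j$ is at least $e$.
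\end{lm}

\begin{proof}
Let $g$ be stable of degree $d$ on $D$, and let $X^\alpha Y^\beta$ occur in its top form, with $a:=\alpha_j>0$. Obtain $\gamma$ from $\alpha$ by replacing $\alpha_j$ by $0$, so that $|\gamma|=d-a$. Let $\partial^{(\gamma)}$ be the Hasse derivative, which sends $X^\lambda$ to $\binom{\lambda}{\gamma}X^{\lambda-\gamma}$, and let $f(X)$ be the coefficient of $Y^\beta$ in $\partial^{(\gamma)}g$.

Since $\binom{\alpha}{\gamma}=1$, the coefficient of $X_j^a$ in $f$ is the coefficient of $X^\alpha Y^\beta$ in $g$. Hence $\|f\|=\|g\|$, and $\overline{f}$ has degree $a$. For $D' \leq D$, the series $s^{d-a}f_{D'}$ is the coefficient of $Y^\beta$ in $\partial^{(\gamma)}(g_{D'})$. It follows that $\|f_{D'}\| \leq \|f\|\,|s|^a$. So $f$ is stable of degree $a$, and $a \geq e$.
\end{proof}

\subsection{An exact equation} \label{ssec:Exact}
Suppose that $e<\infty$, and let $F(X)$ be stable of degree $e$ on a disc $D_0=(q_0,r_0)$. By Lemma~\ref{lm:Derivative}, its top form is a linear combination of $e$-th powers of variables. Shifting commutes with restriction, so after replacing $F$ by a shift we may assume that the top form is
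\[ c_0X_0^e+c_1X_1^e+\cdots+c_mX_m^e, \qquad c_0,c_m \neq 0. \]

\begin{lm}
There is an unbounded $u' \in \cO$, with the same discs as $u$, such that $F(u'_{D_0})=0$ after shrinking.
\end{lm}

\begin{proof}
Let $D \leq D_0$, and write $u_{D_0}=b+su_D$. The series $F_D$ has a non-constant dominant monomial. By Lemma~\ref{lm:Normalise}, for $\cU$-almost all $i$ the coefficient of that monomial has the largest absolute value among all coefficients of the $i$-th coordinate of $F_D$. For those $i$, the disc in $L_i^\circ$ with centre $b_i$ and radius $|s_i|$ is active for the $i$-th coordinate $F_i$ of $F$.

In particular, after shrinking, $L_i^\circ$ is active for all $i$. By Lemma~\ref{lm:Zero}, $F_i$ has a zero $z_i$ that lies in every active disc containing $(u_{D_0})_i$. Set $u':=q_0+r_0z$. By the first paragraph, $|u-u'| \leq |r|$ for every disc $(q,r)$. By \eqref{eq:Closer}, we then have $|u-u'|<|u-q|$ for every bounded $q$. So $|u'-q|=|u-q| \neq 0$ for all such $q$.
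\end{proof}

We replace $u$ by $u'$. This does not affect stability or $e$, and now
\begin{equation} \label{eq:Exact}
(\sigma^jF_D)(u_D)=0 \quad \text{for all } j \in \ZZ \text{ and } D \leq D_0.
\end{equation}
Call $X_0,\ldots,X_{m-1}$ and the variables $Y$ {\em inner}, and call the remaining $X_j$ {\em outer}. A series is {\em reduced} if each outer variable has exponent $<e$ in each of its monomials. If $e=\infty$, then there is no $F$; we set $m:=0$, take any $D_0$, and every series is reduced. In both cases, restrictions of reduced series are reduced, and Lemma~\ref{lm:Derivative} shows that
\begin{equation} \label{eq:Inner}
\text{the top form of a reduced stable series involves only inner variables.}
\end{equation}

Well-order the variables with $Y$ first, followed by the $X_j$ in order of increasing distance from $j$ to $(m-1)/2$, breaking ties arbitrarily. Compare monomials first by their degree in $X$, and then by the exponent of the largest variable in which they differ. This monomial order is a well-order. The leading monomial of a stable series lies in its top form, so it is unchanged by restriction.

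The leading monomial of $\sigma^jF_D$ is $X_{j+m}^e$ for $j \geq 0$ and $X_j^e$ for $j<0$. These are exactly the $e$-th powers of the outer variables. Moreover, if $F_D/c$ is prepared over a chart, then so are all its shifts, since charts are $\sigma$-stable and scales are fixed. By Lemma~\ref{lm:Division} and \eqref{eq:Exact}, every series on $D$ over that chart therefore has the same value at $(u_D,y)$ as a reduced series.

\subsection{Finite generation} \label{ssec:FG}
For a chart $A$, a disc $D$ and a finite tuple $y$ of {\em arbitrary} elements of $\cO$, define the ring
\[ A\la u_D,y\ra:=\{g(u_D,y) \mid g \in A\la X,Y\ra\} \subseteq \cO. \]
If $D' \leq D$, then it is contained in $B\la u_{D'},y\ra$ for a suitable enlargement $B$.

For part (1) of Proposition~\ref{prop:Enlarge} we use the same notation, with $u$, $X$, $F$ and the discs omitted. All variables are then inner, and all series with $\|g\| \neq 0$ count as stable of degree $0$. Lemma~\ref{lm:Stable} and \eqref{eq:Inner} hold trivially.

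\begin{prop} \label{prop:FG}
Let $S \subseteq A\la u_D,y\ra$ be non-empty. After shrinking, there are $B$ and $D' \leq D$ such that $B\la u_{D'},y\ra$ contains $A\la u_D,y\ra$, and the ideal of $B\la u_{D'},y\ra$ generated by $S$ is generated by a finite subset of $S$.
\end{prop}

\begin{proof}
We describe a process. Its state consists of a chart $B$, a disc $D \leq D_0$, a set $\cF \subseteq B\la X,Y\ra$ of reduced series on $D$, and a list $g_1,\ldots,g_l$ of stable series on $D$. Let $d_\nu$ be the degree of $g_\nu$ and $\mu_\nu$ its leading monomial. We maintain the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\|\cF\| \leq \|g_\nu\|$ for all $\nu$.
\item No monomial of an element of $\cF$ is divisible by any $\mu_\nu$.
\item The $\mu_\nu$ involve only inner variables, and $\mu_\nu \nmid \mu_{\nu'}$ for $\nu<\nu'$.
\item The ideal of $B\la u_D,y\ra$ generated by $S$ is generated by the values at $(u_D,y)$ of the elements of $\cF$ and of the finitely many series that have ever been on the list.
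\end{enumerate}
Initially the list is empty, and $\cF$ consists of reduced series representing the elements of $S$. If $\|\cF\|=0$, then $\cF=\{0\}$ after shrinking, and we are done by (iv). Otherwise we perform the following two steps.

\smallskip
{\em Updating the list.} Choose $D' \leq D$ and $g \in \cF$ as in Lemma~\ref{lm:Stable}. Let $d$ be the degree of $g_{D'}$, and let $s$ be the ratio of the radii. Condition (i) may fail on $D'$. If it does, let $\nu$ be the first index with $\|(g_\nu)_{D'}\|<\|g_{D'}\|$, and delete $g_\nu,\ldots,g_l$ from the list. In this event, \eqref{eq:Cauchy} and (i) on $D$ give
\[ \|g_\nu\|\,|s|^{d_\nu}=\|(g_\nu)_{D'}\|<\|g_{D'}\| \leq \|g\|\,|s|^d \leq \|g_\nu\|\,|s|^d, \]
and therefore
\begin{equation} \label{eq:Drop}
d<d_\nu.
\end{equation}
Now restrict everything to $D'$, rename $D'$ to $D$, and append the restriction of $g$ to the list. Then (i) holds again. By \eqref{eq:Inner}, the new leading monomial involves only inner variables. It is not divisible by an earlier one, since restriction preserves (ii) for the earlier entries. So (iii) holds.

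\smallskip
{\em Updating the set.} Let $c_\nu$ be the leading coefficient of the $\nu$-th entry of the new list, and let $c$ be that of the last entry. So $\|\cF\|=|c| \leq |c_\nu|$. Enlarge $B$ so that it contains all $c/c_\nu$, so that $\cF/c \subseteq B\la X,Y\ra$, and so that all $g_\nu/c_\nu$ are prepared. If $F$ is present, arrange also that $F_D$ divided by its leading coefficient is prepared.

For each $h \in \cF$, use Lemma~\ref{lm:Division} to divide $h/c$ by the $g_\nu/c_\nu$ and by all shifts of this multiple of $F_D$. Let $h'$ be the remainder. By \eqref{eq:Exact},
\[ h(u_D,y)=\sum_\nu \frac{c}{c_\nu}\,q_\nu(u_D,y)\,g_\nu(u_D,y)+c\,h'(u_D,y). \]
Replace $\cF$ by the set of all $ch'$. These series are reduced, and (i)--(iv) hold.

\smallskip
Suppose that the process never stops. We claim, by induction on $\nu$, that from some moment on the list has a $\nu$-th entry that is never deleted. Indeed, once the first $\nu-1$ entries are permanent, every further round leaves a list of length at least $\nu$. By \eqref{eq:Drop}, its $\nu$-th entry can then only be replaced by one of smaller degree, which happens finitely often.

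By (iii), the permanent entries yield an infinite sequence $\mu_1,\mu_2,\ldots$ of monomials in the finitely many inner variables, none of which divides a later one. This contradicts Dickson's lemma.
\end{proof}

\subsection{Enlarging the boundedness structure} \label{ssec:Enlarge}

\begin{proof}[Proof of Proposition~\ref{prop:Enlarge}]
A ring $A\la u_D,y\ra$ is $\sigma$-stable if and only if it contains $\sigma^{\pm 1}y_j$ for all entries $y_j$ of $y$. Let $\fB'$ consist of all $S \subseteq \cO$ such that $S \preceq R$ for some $\sigma$-stable ring $R=A\la u_D,y\ra$. Here charts and discs still refer to $\fB$.

Clearly $\fB \subseteq \fB'$. Every fixed element can serve as $y$, and in part (2) we have $\{u\} \in \fB'$. So it remains to show that $\fB'$ is a boundedness structure.

After shrinking, two rings of the above form lie in a third: take the smaller disc, concatenate the tuples, and enlarge the charts. This gives (B1). Given such a ring and a scale $\rho$, enlarge the chart so that its scale divides $\rho$. The resulting ring $R$ satisfies $R_\rho=R$, and this gives (B2). For (B3), we first prove the following.

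\smallskip
{\em Claim.} If $\emptyset \neq S \in \fB'$ and $c$ is fixed with $|s| \leq |c| \neq 0$ for all $s \in S$, then $S \preceq cS'$ for some $S' \in \fB'$.

\smallskip
We may assume that $S$ lies in a $\sigma$-stable ring $A\la u_D,y\ra$. Since $\sigma$ preserves values, we may also assume that $S$ is $\sigma$-stable. By Proposition~\ref{prop:FG}, there are $s_1,\ldots,s_l \in S$ and a larger ring $R=B\la u_{D'},y\ra$ with $S \subseteq \sum_j s_jR$. After shrinking, the elements $y'_j:=s_j/c$ lie in $\cO$. As $c$ is fixed,
\[ \sigma^{\pm 1}y'_j=\frac{\sigma^{\pm 1}s_j}{c} \in \sum_{j'} y'_{j'}R. \]
Hence $S':=B\la u_{D'},y,y'\ra$ is $\sigma$-stable, and $S \subseteq cS'$. This proves the claim.

\smallskip
Now let $S \in \fB'$ be non-empty. By Proposition~\ref{prop:FG}, it has an element $s$ of largest value, and $S \preceq \{0\}$ if that value is $0$. So assume that $|s| \neq 0$, and choose a fixed $c$ with $|c|=|s|$. By the claim, $S \preceq cS'$ with $S' \in \fB'$. It suffices to show that $\{c/s\} \in \fB'$.

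After shrinking, $s/c=[a](1-z)$ with $a$ invertible, $\{z\} \in \fB'$ and $|z|<1$. Choose a scale $\rho$ with $|z|<|\rho|$. By the claim, $\{z/\rho\} \in \fB'$, and then (B1) and (B2) show that $c/s=[a^{-1}](1-z)^{-1}$ is bounded for $\fB'$. So (B3) holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:Bounded}, and with it that of Theorem~\ref{thm:Main}.

\end{document}
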